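\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Short Proof of the Estimation Theorem for\\
Determinants under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given vectors $v_1,\dots,v_n\in\R^d$ and a matroid on $[n]$, how large can
$\det(\sum_{i\in B}v_iv_i^\top)$ be for a basis $B$? Madan, Nikolov, Singh and
Tantipongpipat showed that an efficiently solvable convex program answers this
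question up to a factor $(O(d))^d$, whatever the rank of the matroid. We give a
short, elementary proof of their theorem, with a smaller constant.

A vertex argument leaves $O(d^2)$ fractional variables. To round them, we subtract
$c$ times the binary entropy from the objective and raise $c$ from $1$ to $2$. One
lemma controls the whole range: for $c>t/(t-1)$, some maximizer has at most $td$
nonzero marginals, and for $t=2$ it is integral. The lemma extends a maximum cut
argument of Bansal, Li, Singh and Xu from two colors to $t$ colors. This makes their
second regularizer and their eigenvalue count unnecessary. No stable or log-concave
polynomials are used.
\end{abstract}

\section{Introduction}

The determinant of $\sum_{i\in B}v_iv_i^\top$ measures how well the vectors indexed
by $B$ cover all directions of $\R^d$. Maximizing it under a constraint on $B$
includes $D$-optimal experimental design, Nash social welfare, and the design of
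networks with many spanning trees; see~\cite{MNST20} for these applications.

An instance of \textsc{Determinant Maximization} consists of vectors
$v_1,\dots,v_n\in\R^d$ and a matroid $\M=([n],\I)$ of rank $k\ge d$. Its value is
\[
\OPT=\max\Big\{\det\Big(\sum_{i\in B}v_iv_i^\top\Big): B\text{ is a basis of }\M\Big\}.
\]
In statements about running time, the vectors are rational and $\M$ is given by an
independence oracle. Unless $\mathrm{P}=\mathrm{NP}$, an efficient estimate of $\OPT$
must lose a factor exponential in $d$~\cite{DEFM15}. Madan, Nikolov, Singh and
Tantipongpipat~\cite{MNST20} were the first to show, for all matroids, that the loss
need not depend on $k$.

\subsection{Results and Contributions}

We give a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MNST20}}]\label{thm:main}
For every matroid constraint, $\OPT$ is estimated up to a factor $(O(d))^d$ by the
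value of a convex program that can be solved in polynomial time.
\end{theorem}

The integrality gap we prove is
\[
\gamma=\big(61\min\{d+2,\ k/d+1\}\big)^d .
\]
For every $d\ge1$ this is less than the bound $(2e^5d)^d$ of~\cite{MNST20}, and it is
$e^{O(d)}$ when $k=O(d)$. The bound also holds for the relaxation used
in~\cite{MNST20}. Its proof relies on the Cauchy--Binet formula, submodularity of the
rank function, and elementary convexity. Solving the program takes only the ellipsoid
method and a membership test for the matroid polytope.

The contribution is the simplicity of the proof. Stronger bounds for $k\gg d$ are now
known~\cite{BLSX26,Lad26}. Those papers and~\cite{MNST20} also give algorithms that
output a basis, a question we do not treat.

\subsection{Technical Overview}

The first step is sparsification. As in~\cite{MNST20}, we move a fractional solution
while holding a $d\times d$ matrix fixed. In the program we use, the optimality
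conditions depend on the solution only through this matrix and the support, so they
are preserved automatically. We need neither general position, nor duplicated
elements, nor an auxiliary matroid of minimum weight bases.

The second step is rounding. The sparse solution defines a distribution on $d$-element
sets whose marginals lie in a matroid polytope. Over all such distributions, we
maximize the value minus $c$ times the total binary entropy of the marginals. The
covariance matrix of a maximizer is a graph Laplacian. Bansal, Li, Singh and
Xu~\cite[Lemmas 2.8 and 2.9]{BLSX26} showed that the larger side of a maximum cut in
this graph yields an improving direction once the penalty is large enough. However, a
penalty with $c\ge2$ costs too much: even on $O(d^2)$ elements, it gives only
$(O(d))^{2d}$. They therefore combine it with a second regularizer, analyzed by a
separate eigenvalue count.

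The new observation is that the cut argument suffices on its own. With $t$ colors in
place of two, it applies as soon as $c>t/(t-1)$ and leaves at most $td$ nonzero
marginals. Their entropy is then at most $d\log\frac{3e}{c-1}$. This bound is
integrable at $c=1$, so raising $c$ from $1$ to $2$ costs only $O(d)$.

\subsection{Related Work}

\paragraph{Stable and Log-Concave Polynomials:}
Nikolov and Singh~\cite{NS16} introduced a max--min relaxation for partition matroids
and analyzed it with stable polynomials. For general matroids, the proof
in~\cite{MNST20} uses three results of Anari, Oveis Gharan and Vinzant~\cite{AGV18}:
complete log-concavity of basis generating polynomials, a capacity inequality, and an
entropy inequality. Laddha~\cite{Lad26} recently deduced the gap $e^{2d}$ from the
same three results, without sparsification. That deduction is short, but rests on
this theory. We use none of it.

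\paragraph{Local Search and Partition Matroids:}
Exchange algorithms based on matroid intersection achieve the factor $d^{O(d)}$, with
a larger constant in the exponent~\cite{BLPST22,BLPS22}. For $k>d$ they rely
on~\cite{MNST20}. For partition matroids, $e^{O(d)}$-approximation algorithms are due
to Sun and Vondr\'ak~\cite{SV26} and to Bansal and Xu~\cite{BX26}.

\paragraph{Iterative Rounding:}
The closest work is the elementary $e^{O(d)}$-approximation algorithm
of~\cite{BLSX26}. The entropy penalty, the use of the covariance Laplacian, and the
two-color case of Lemma~\ref{lem:color} are due to that paper. For $k=d$ it takes the
minimum of two regularizers and proves a direction lemma for each. It then extends the
relaxation and the rounding to $k>d$. Here one regularizer and one direction lemma
suffice, and only $d$-element sets are ever rounded.

\subsection{Organization}

Section~\ref{sec:cp} defines the program and reduces Theorem~\ref{thm:main} to a bound
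on its gap. Sections~\ref{sec:sparse} and~\ref{sec:round} prove that bound.
Appendix~\ref{sec:solve} checks that the ellipsoid method applies.
Appendix~\ref{sec:compare}, which is not needed for Theorem~\ref{thm:main}, transfers
the bound to the relaxation of~\cite{MNST20}.

\section{Convex Program and Optimality Conditions}\label{sec:cp}

\subsection{Formulation of the Convex Program}

Logarithms are natural, $0\log0=0$, and $x(U)=\sum_{i\in U}x_i$. If $r$ is the rank
function of $\M$, its independence polytope and base polytope are
\[
Q(\M)=\{x\ge0: x(U)\le r(U)\text{ for all }U\},\qquad
P(\M)=\{x\in Q(\M): x([n])=k\}.
\]
For a parameter $\eta\ge0$, define
\[
X(x,z)=\eta I+\sum_{i=1}^n x_ie^{-z_i}v_iv_i^\top,\qquad
g(x,z)=\log\det X(x,z)+\ip{x,z}.
\]
The program is
\begin{equation}\label{eq:cp}
\CP_\eta=\sup_{x\in P(\M)}f(x),\qquad\text{where } f(x)=\inf_{z\ge0}g(x,z).
\end{equation}
It is a variant of the relaxations in~\cite{NS16,MNST20}, and for $\eta=0$ and $k=d$
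it is the one in~\cite{BLSX26}. The term $\eta I$ serves to make the infimum attained.

Since $\log\det$ is concave, so are $g(\cdot,z)$ and $f$. By Cauchy--Binet,
$\det X(x,z)$ is a multiaffine polynomial with nonnegative coefficients in the
quantities $x_ie^{-z_i}$. Hence $g(x,\cdot)$ is a log-sum-exp function plus a linear
function, and is convex.

\begin{lemma}\label{lem:solve}
Given rational $\eta,\epsilon\in(0,1)$, one can compute $\CP_\eta$ up to additive
error $\epsilon$ in time polynomial in the encoding length of the instance, $\eta$ and
$\epsilon$.
\end{lemma}

The routine proof is in Appendix~\ref{sec:solve}. Let $\OPT_\eta$ be the maximum of
$\det(\eta I+\sum_{i\in B}v_iv_i^\top)$ over the bases $B$. The main work is the
following bound.

\begin{theorem}\label{thm:gap}
For every $\eta\ge0$, we have $\OPT_\eta\le\exp(\CP_\eta)\le\gamma\,\OPT_\eta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
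Scale the vectors by a common denominator, so that they are integral and $\OPT$ is a
nonnegative integer. Put $\Lambda=1+\sum_i\|v_i\|^2$ and $\eta=1/(4\gamma\Lambda^d)$.
If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\sum_{i\in B}v_iv_i^\top$, then
$\prod_j(\lambda_j+\eta)-\prod_j\lambda_j\le\eta\prod_j(\lambda_j+1)\le\eta\Lambda^d$.
Theorem~\ref{thm:gap} therefore gives
\[
\OPT\le\exp(\CP_\eta)\le\gamma\,\OPT+\tfrac14 .
\]
If $\OPT=0$, the middle term is at most $1/4$. Otherwise it is at least $1$ and lies
between $\OPT$ and $(\gamma+1)\OPT$. By Lemma~\ref{lem:solve}, we can distinguish the
two cases and compute the estimate in polynomial time.
\end{proof}

\subsection{Optimality Conditions}

Let $\eta>0$ and $x\in P(\M)$. The function $g(x,\cdot)$ depends only on the
coordinates in $\supp x$ and is at least $d\log\eta+\ip{x,z}$. So it has a minimizer
$z\ge0$. Put $X=X(x,z)$ and $\tau_i=e^{-z_i}v_i^\top X^{-1}v_i$. Since
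$\partial g/\partial z_i=x_i(1-\tau_i)$, minimality gives
\begin{equation}\label{eq:kkt}
\tau_i\le1\quad\text{and}\quad\tau_iz_i=z_i\qquad\text{for all }i\in\supp x .
\end{equation}

\section{Small Support Solutions}\label{sec:sparse}

Call a coordinate \emph{fractional} if it lies strictly between $0$ and $1$.

\begin{theorem}\label{thm:sparse}
Let $x$, $z$ and $X$ be as above. There is $\hat x\in P(\M)$ with at most $d(d+1)$
fractional coordinates such that $\supp\hat x\subseteq\supp x$, $X(\hat x,z)=X$, and
$g(\hat x,z)\ge f(x)$.
\end{theorem}

We use a standard uncrossing fact (see~\cite{LRS11}), both here and in
Section~\ref{sec:round}.

\begin{lemma}\label{lem:blocks}
Let $\N$ be a matroid on $E$, and let $y\in Q(\N)$ with $y(E)$ an integer. The set $F$
of fractional coordinates of $y$ can be partitioned into blocks $C_1,\dots,C_q$ such
that
\begin{enumerate}
\item $q\le y(F)$ and $q\le|F|/2$, and
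\item if $a\in\R^E$ is supported on $F$ and $a(C_j)=0$ for all $j$, then
$y+sa\in Q(\N)$ whenever $|s|$ is small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $U$ tight if $y(U)$ equals the rank of $U$. By submodularity, intersections of
tight sets are tight. So, by inclusion--exclusion, $y$ has an integer sum on each atom
of the Boolean algebra generated by the tight sets. Let the blocks be the nonempty
intersections of these atoms with $F$. Each $y(C_j)$ is a positive integer, which
forces $|C_j|\ge2$ and gives the first claim. A vector $a$ as in the second claim sums
to zero on every tight set and vanishes wherever $y$ does. So it preserves every
constraint that holds with equality at $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The polytope $\{x'\in P(\M):\supp x'\subseteq\supp x,\ X(x',z)=X\}$ contains $x$. Let
$\hat x$ be a vertex of it that maximizes $\ip{x',z}$. Then
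$g(\hat x,z)\ge g(x,z)=f(x)$. Apply Lemma~\ref{lem:blocks} to $\hat x$. As $\hat x$ is
a vertex, the equations
\[
a(C_1)=\dots=a(C_q)=0,\qquad\sum_{i\in F}a_ie^{-z_i}v_iv_i^\top=0
\]
have no nonzero solution $a\in\R^F$. Thus
$|F|\le q+\binom{d+1}2\le|F|/2+\binom{d+1}2$, and so $|F|\le d(d+1)$.
\end{proof}

\section{Rounding}\label{sec:round}

Let $\N$ be a matroid on a finite set $E$, and let $(u_i)_{i\in E}$ be vectors that
span $\R^d$. For a $d$-element set $S\subseteq E$, put
$p_S=\det(\sum_{i\in S}u_iu_i^\top)$. A \emph{distribution} will mean a probability
distribution $\mu$ on the $d$-element sets with $p_S>0$. Its marginals
$\alpha_i=\Pr_{S\sim\mu}[i\in S]$ sum to $d$, and we call $\mu$ \emph{feasible} if
$\alpha\in Q(\N)$. Define
\[
\phi(\mu)=\sum_S\mu_S\log\frac{p_S}{\mu_S},\qquad
h(\alpha)=-\sum_{i\in E}\big(\alpha_i\log\alpha_i+(1-\alpha_i)\log(1-\alpha_i)\big).
\]

\begin{theorem}\label{thm:round}
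For every feasible distribution $\mu$ with marginals $\alpha$, there is a $d$-element
independent set $S$ of $\N$ with
\[
\log p_S\ge\phi(\mu)-h(\alpha)-d\log(3e^2).
\]
\end{theorem}

The proof rests on two lemmas. Call a distribution \emph{negatively correlated} if
$\Pr[i,j\in S]\le\alpha_i\alpha_j$ for all $i\ne j$. The first lemma is a standard
consequence of maximum entropy duality (compare~\cite{SV14,BLSX26}). The second is the
core of the argument.

\begin{lemma}\label{lem:neg}
For every distribution $\mu$ there is a negatively correlated distribution $\nu$ with
the same marginals and with $\phi(\nu)\ge\phi(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:color}
Let $t\ge2$ be an integer and $c>t/(t-1)$. If $\mu$ maximizes
$\phi(\mu)-c\,h(\alpha)$ over the feasible distributions, then $|\supp\alpha|\le td$.
If $t=2$, then $\alpha$ is integral.
\end{lemma}

We also record two calculations. Let $y\in\R^E_{>0}$. First, the bound
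$-(1-\alpha_i)\log(1-\alpha_i)\le\alpha_i$ and Jensen's inequality give
\begin{equation}\label{eq:ent}
h(\alpha)+\sum_i\alpha_i\log y_i
\le\sum_{i\in\supp\alpha}\alpha_i\log\frac{e\,y_i}{\alpha_i}
\le d\log\frac{e\,y(\supp\alpha)}{d}.
\end{equation}
Second, let $Y=\sum_iy_iu_iu_i^\top$. By Cauchy--Binet,
$\det Y=\sum_Sp_S\prod_{i\in S}y_i$. The \emph{determinantal distribution with weights
$y$} is $\mu_S=p_S\prod_{i\in S}y_i/\det Y$. Its marginals and covariances are the
first and second derivatives of $\log\det Y$ in the variables $\log y_i$. Thus
\begin{equation}\label{eq:dpp}
\alpha_i=y_iu_i^\top Y^{-1}u_i,\qquad
\phi(\mu)=\log\det Y-\sum_i\alpha_i\log y_i,
\end{equation}
and the covariance of distinct elements $i,j$ is $-y_iy_j(u_i^\top Y^{-1}u_j)^2$. In
particular, determinantal distributions are negatively correlated.

We first derive the two theorems, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
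For $c\in\R$, let $\Phi(c)$ be the maximum of $\phi-c\,h$ over the feasible
distributions, which form a nonempty compact set. As a maximum of affine functions,
$\Phi$ is convex. It is finite, and hence absolutely continuous on $[1,2]$. Wherever
it is differentiable, $-\Phi'(c)$ is the value of $h$ at any maximizer.

For $c>2$, Lemma~\ref{lem:color} shows that a maximizer is concentrated on a single
independent set. By continuity, $\Phi(2)\le\log p_S$, where $S$ is a $d$-element
independent set with the largest $p_S$.

For $1<c<2$, take $t=\lfloor c/(c-1)\rfloor+1$. Then $c>t/(t-1)$ and $t\le3/(c-1)$.
Lemma~\ref{lem:color} and~\eqref{eq:ent} with $y=\one$ give $-\Phi'(c)\le d\log(et)$.
Therefore
\[
\phi(\mu)-h(\alpha)\le\Phi(1)\le\Phi(2)+d\int_1^2\log\frac{3e}{c-1}\,\mathrm{d}c
\le\log p_S+d\log(3e^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For a basis $B$, the determinant of $X(\one_B,z)$ is multiaffine in
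$(e^{-z_i})_{i\in B}$ with nonnegative coefficients. For $z\ge0$ it is therefore at
least $e^{-z(B)}\det X(\one_B,0)$. Thus $f(\one_B)\ge\log\det X(\one_B,0)$, which
proves the first inequality.

For the second we may assume $\eta>0$, because $\CP_0\le\CP_\eta$ and $\OPT_\eta$ is
continuous in $\eta$. Fix $x\in P(\M)$, and take $z$, $X$ and $\hat x$ as in
Theorem~\ref{thm:sparse}. Let $F$ be the set of fractional coordinates of $\hat x$,
and let $J=\{i:\hat x_i=1\}$, an independent set. For $i\in J$ we have
$X\succeq\eta I+e^{-z_i}v_iv_i^\top$, so $\tau_i<1$, and $z_i=0$ by~\eqref{eq:kkt}.

We replace $J$ by a set $D$ of $d$ new elements. Choose vectors $(u_i)_{i\in D}$ with
\[
\sum_{i\in D}u_iu_i^\top=\eta I+\sum_{i\in J}v_iv_i^\top ,
\]
and set $\hat x_i=1$ and $z_i=0$ for $i\in D$. Put $u_i=v_i$ for $i\in F$. Let $\N$ be
the matroid on $E=F\cup D$ in which $S$ is independent when $J\cup(S\cap F)\in\I$.

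Let $\mu$ be the determinantal distribution with weights $y_i=\hat x_ie^{-z_i}$, for
which $Y=X$. For $i\in F$, equation~\eqref{eq:dpp} gives $\alpha_i=\hat x_i\tau_i$.
So, by~\eqref{eq:kkt}, we have $\alpha_i\le\hat x_i$ and $\alpha_iz_i=\hat x_iz_i$.
The first relation makes $\mu$ feasible: for every $U\subseteq E$,
\[
\alpha(U)\le\hat x(U\cap F)+|U\cap D|\le r\big(J\cup(U\cap F)\big)-|J|+|U\cap D|,
\]
and the right side is the rank of $U$ in $\N$. The second relation
and~\eqref{eq:dpp} give
\[
\phi(\mu)=\log\det X+\sum_{i\in F}\hat x_iz_i-\sum_{i\in E}\alpha_i\log\hat x_i
\ge f(x)-\sum_{i\in E}\alpha_i\log\hat x_i .
\]
By Theorem~\ref{thm:round} and~\eqref{eq:ent} with $y=\hat x$, some independent set
$S$ of $\N$ satisfies
\[
\log p_S\ge f(x)-d\log\frac{3e^3\,\hat x(E)}{d}\ge f(x)-\log\gamma ,
\]
where we used $\hat x(E)\le d+\min\{d(d+1),k\}$ and $3e^3<61$. Extend
$J\cup(S\cap F)$ to a basis $B$ of $\M$. Then
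$\sum_{i\in S}u_iu_i^\top\preceq\eta I+\sum_{i\in B}v_iv_i^\top$, so
$p_S\le\OPT_\eta$. Hence $f(x)\le\log(\gamma\,\OPT_\eta)$ for every $x\in P(\M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neg}]
For $\theta\in\R^E$, let $G(\theta)=\log\sum_Sp_Se^{\theta(S)}-\ip{\alpha,\theta}$.
Jensen's inequality gives $G\ge\phi(\mu)$ everywhere. So for each $\delta>0$, the
function $G(\theta)+\frac\delta2\|\theta\|^2$ has a minimizer $\theta$. It satisfies
$\frac\delta2\|\theta\|^2\le G(0)-\phi(\mu)$, and hence $\delta\theta\to0$ as
$\delta\to0$. The determinantal distribution $\nu_\delta$ with weights $e^{\theta_i}$
has marginals $\alpha+\nabla G(\theta)=\alpha-\delta\theta$. By~\eqref{eq:dpp},
$\phi(\nu_\delta)=G(\theta)+\delta\|\theta\|^2\ge\phi(\mu)$. Take $\nu$ to be a limit
point of $\nu_\delta$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
By Lemma~\ref{lem:neg}, we may assume that $\mu$ is negatively correlated. Apply
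Lemma~\ref{lem:blocks} to $\alpha$. If $F$ is empty, there is nothing to prove.
Otherwise we claim that $|F|<tq$. For $t=2$ this contradicts $q\le|F|/2$, so $F$ is
empty. For any $t$, it gives $|\supp\alpha|\le t\,\alpha(F)+(d-\alpha(F))\le td$.
Suppose, then, that $|F|\ge tq>0$.

Let $L$ be the covariance matrix of $\one_S$ under $\mu$. Its rows and columns outside
$F$ vanish, its off-diagonal entries are nonpositive, and $L\one=0$ because $|S|$ is
constant. So $L$ is the Laplacian of a graph on $F$ with edge weights $w_{ij}=-L_{ij}$
and degrees $L_{ii}=\alpha_i(1-\alpha_i)>0$.

Color $F$ with $t$ colors so as to minimize the total weight of monochromatic edges,
as in Lov\'asz's decomposition argument~\cite{Lov66}. Each vertex $i$ sends weight at
most $L_{ii}/t$ to its own class, since otherwise recoloring $i$ would lower the
total. The largest class $W$ has at least $q$ elements, and every $\xi$ supported on
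$W$ satisfies
\begin{equation}\label{eq:cut}
\xi^\top L\xi=\sum_{i<j}w_{ij}(\xi_i-\xi_j)^2
\ge\sum_{i\in W}\xi_i^2\sum_{j\notin W}w_{ij}
\ge\frac{t-1}{t}\sum_{i\in F}L_{ii}\xi_i^2 .
\end{equation}
The $q$ linear equations $(L\xi)(C_j)=0$ are dependent, because their sum is
$\one^\top L\xi=0$. So they have a nonzero solution $\xi$ supported on $W$. Put
$a=L\xi$ and $\sigma=\xi^\top L\xi$, which is positive by~\eqref{eq:cut}.

Now perturb $\mu$ along the line
\[
\mu_S(s)=\mu_S\cdot\big(1+s\,(\xi(S)-\ip{\xi,\alpha})\big).
\]
For small $|s|$ this is a distribution with marginals $\alpha+sa$, and it is feasible
by Lemma~\ref{lem:blocks}. At $s=0$, the second derivative of $\phi$ along this line
is $-\operatorname{Var}_\mu(\xi(S))=-\sigma$, and that of $h$ is
$-\sum_{i\in F}a_i^2/L_{ii}$. By Cauchy--Schwarz and~\eqref{eq:cut},
\[
\sum_{i\in F}\frac{a_i^2}{L_{ii}}
\ge\frac{\ip{\xi,a}^2}{\sum_{i\in F}L_{ii}\xi_i^2}\ge\frac{t-1}{t}\,\sigma .
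\]
So the second derivative of $\phi-c\,h$ is at least $\big(c\,\frac{t-1}t-1\big)\sigma>0$.
This contradicts the maximality of $\mu$.
\end{proof}

\begin{thebibliography}{BLPST22}

\bibitem[AGV18]{AGV18}
N.~Anari, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials, entropy, and a deterministic approximation algorithm for
counting bases of matroids. In \emph{FOCS}, 2018. arXiv:1807.00929.

\bibitem[BLPS22]{BLPS22}
A.~Brown, A.~Laddha, M.~Pittu, and M.~Singh.
Efficient determinant maximization for all matroids. arXiv:2211.10507, 2022.

\bibitem[BLPST22]{BLPST22}
A.~Brown, A.~Laddha, M.~Pittu, M.~Singh, and P.~Tetali.
Determinant maximization via matroid intersection algorithms.
In \emph{FOCS}, 2022. arXiv:2207.04318.

\bibitem[BLSX26]{BLSX26}
N.~Bansal, W.~Li, M.~Singh, and Y.~Xu.
Iterative rounding for determinant maximization and real stable polynomials.
arXiv:2612.11506, 2026.

\bibitem[BX26]{BX26}
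N.~Bansal and Y.~Xu.
Efficient algorithms for subdeterminant maximization under partition matroids.
arXiv:2609.18103, 2026.

\bibitem[Cun84]{Cun84}
W.~H. Cunningham. Testing membership in matroid polyhedra.
\emph{J. Combin. Theory Ser. B}, 36:161--188, 1984.

\bibitem[DEFM15]{DEFM15}
M.~Di Summa, F.~Eisenbrand, Y.~Faenza, and C.~Moldenhauer.
On largest volume simplices and sub-determinants. In \emph{SODA}, 2015.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Lad26]{Lad26}
A.~Laddha. An $e^{2d}$-approximation algorithm for determinant maximization under
matroid constraints. arXiv:2612.36209, 2026.

\bibitem[Lov66]{Lov66}
L.~Lov\'asz. On decomposition of graphs.
\emph{Studia Sci. Math. Hungar.}, 1:237--238, 1966.

\bibitem[LRS11]{LRS11}
L.~C. Lau, R.~Ravi, and M.~Singh.
\emph{Iterative Methods in Combinatorial Optimization}.
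Cambridge University Press, 2011.

\bibitem[MNST20]{MNST20}
V.~Madan, A.~Nikolov, M.~Singh, and U.~Tantipongpipat.
Maximizing determinants under matroid constraints.
In \emph{FOCS}, 2020. arXiv:2004.07886.

\bibitem[NS16]{NS16}
A.~Nikolov and M.~Singh. Maximizing determinants under partition constraints.
In \emph{STOC}, 2016.

\bibitem[Sio58]{Sio58}
M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\bibitem[SV14]{SV14}
M.~Singh and N.~K. Vishnoi. Entropy, optimization and counting. In \emph{STOC}, 2014.

\bibitem[SV26]{SV26}
Y.~Sun and J.~Vondr\'ak. Determinant maximization subject to a partition matroid
constraint via stable distributions. arXiv:2609.17407, 2026.

\end{thebibliography}

\appendix

\section{Solvability of the Convex Program}\label{sec:solve}

We use the ellipsoid method in the following form~\cite[Section 4.3]{GLS88}. Let
$K\subseteq[-N,N]^n$ be a closed convex set that has a membership oracle and contains
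a given ball of radius $1/N$. Let $\psi:K\to[-N,N]$ be convex and $N$-Lipschitz, with
an oracle that evaluates it to any requested precision. Then $\min_K\psi$ can be
computed up to additive error $\epsilon$ in oracle time polynomial in $n$, $\log N$
and $\log(1/\epsilon)$.

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Since $g$ is nondecreasing in $x$, we may maximize over $Q(\M)$ in place of $P(\M)$.
After loops are deleted, $Q(\M)$ lies in $[0,1]^n$ and contains the standard simplex.
Membership in it can be tested in polynomial time~\cite{Cun84}.

Let $\Lambda=1+\sum_i\|v_i\|^2$ and $R=\lceil\log(2d\Lambda/(\eta\epsilon))\rceil$.
Replacing each $z_i$ by $\min\{z_i,R\}$ does not increase $\ip{x,z}$, and it adds at
most $e^{-R}\Lambda I\preceq\frac{\epsilon}{2d}X(x,z)$ to $X(x,z)$. So the concave
function $f_R(x)=\min_{z\in[0,R]^n}g(x,z)$ is within $\epsilon/2$ of $f$.

On $[0,1]^n\times[0,R]^n$ we have $|\partial g/\partial z_i|\le1$ and
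$0\le\partial g/\partial x_i\le\Lambda/\eta+R$. Also $g(0,0)=d\log\eta$, and $g$ can
be evaluated to any precision in polynomial time. One application of the ellipsoid
method therefore evaluates $f_R$. This function inherits the Lipschitz bound in $x$,
so a second application maximizes it over $Q(\M)$ up to error $\epsilon/2$.
\end{proof}

\section{Comparison with the Original Relaxation}\label{sec:compare}

Let $\I_d$ be the family of $d$-element independent sets of $\M$, and let
$\mathcal Z=\{z\in\R^n: z(S)\ge0\text{ for all }S\in\I_d\}$. Write
$\Delta(y)=\det(\sum_iy_iv_iv_i^\top)$ and $xe^z=(x_ie^{z_i})_i$. The relaxation
of~\cite{MNST20} is
\[
\CP'=\sup_{x\in P(\M)}\ \inf_{z\in\mathcal Z}\log\Delta(xe^z).
\]
By Cauchy--Binet, $\CP'\ge\log\OPT$. The next lemma and Theorem~\ref{thm:gap} show
that its gap is also at most $\gamma$. The choice of $x'$ in the proof is the
rebalancing step of~\cite{Lad26}.

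\begin{lemma}
$\CP'\le\CP_0$.
\end{lemma}

\begin{proof}
Fix $x\in P(\M)$ for which the inner infimum $\lambda$ is finite. Since $\Delta$ is
homogeneous of degree $d$, shifting $z$ by a multiple of $\one$ shows that
$\log\Delta(xe^z)-\min_{S\in\I_d}z(S)\ge\lambda$ for all $z\in\R^n$.

The function $\log\Delta(xe^z)-\ip{\alpha,z}$ is continuous, convex in $z$, and linear
in $\alpha$. By the minimax theorem~\cite{Sio58}, there is an $\alpha$ in the compact
convex hull of $\{\one_S:S\in\I_d\}$ for which it is at least $\lambda$ for all $z$.
This forces $\supp\alpha\subseteq\supp x$. As $\Delta$ is monotone and continuous,
\begin{equation}\label{eq:cap}
\Delta(y)\ge e^\lambda\prod_{i\in\supp\alpha}(y_i/x_i)^{\alpha_i}
\qquad\text{for all }y\ge0 .
\end{equation}

Let $x'$ maximize $\sum_i\alpha_i\log x'_i$ over $P(\M)$. Then $x'$ also maximizes
over $P(\M)$ the linear function with weights $\alpha_i/x'_i$, taken to be $0$ outside
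$\supp\alpha$. By the greedy algorithm, every upper level set of these weights is
tight at $x'$. In particular, $U=\{i:\alpha_i>x'_i\}$ satisfies
$x'(U)=r(U)\ge\alpha(U)$, so $U$ is empty. For $\eta=0$ and every $z\ge0$,
inequality~\eqref{eq:cap} now gives
\[
g(x',z)\ge\lambda+\sum_{i\in\supp\alpha}\alpha_i\log\frac{x'_i}{x_i}
+\ip{x'-\alpha,z}\ge\lambda .
\]
Hence $\CP_0\ge\lambda$.
\end{proof}

\end{document}
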